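\documentclass[a4paper,12pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}

\title{A short proof of the projection theorem for the natural measure
on percolation fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of a theorem of Peres and Rams: on a
planar percolation fractal of dimension $s>1$, almost surely every
orthogonal projection of the natural measure has a density, which is
H\"older continuous unless the projection is horizontal or vertical.
The proof gives every exponent below $(s-1)/2$.
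\end{abstract}

\section{Introduction}

Mandelbrot's percolation fractal \cite{M} is obtained by repeatedly
subdividing a square and discarding the pieces at random. It carries a
natural random measure \cite{MW}. When the dimension exceeds 1,
Marstrand's theorem describes the projections in almost every direction,
but here one can say something about all directions. Rams and Simon
\cite{RS}, following the work of Falconer and Grimmett \cite{FG} on the
coordinate directions, found an interval in every projection of the set.
Peres and Rams \cite{PR} then showed that every projection of the measure
is absolutely continuous, with a H\"older density outside the coordinate
directions.

Shmerkin and Suomala streamlined the method of \cite{PR} and extended it
to a much larger class of random measures and intersection problems
\cite{SS1,SS2}; a concrete version, for convolutions, is presented in
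\cite{SS3}. These proofs estimate the martingale increments of the density
by a conditional large deviation inequality. The estimate depends on the
current size of the density, so that size has to be controlled by an
induction over the scales. One then passes from a net of lines to all
lines by a continuity estimate, which degenerates near the coordinate
directions. Falconer and Jin \cite{FJ} treat Gaussian multiplicative chaos
by moment inequalities and a Kolmogorov type continuity argument instead.

Our purpose is to prove the theorem of \cite{PR} without concentration
inequalities, induction over the scales, nets or chaining. We observe that
the integral of a function constant on grid squares along a line is
\emph{exactly} an average of its sums along digital lines. There are only
polynomially many digital lines, and the moments of each sum can be
bounded by direct counting. The same averaging formula then gives both
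the convergence of the densities and their H\"older continuity, and a
single probabilistic estimate serves for all directions, the coordinate
ones included.

Summing martingale increments of line integrals is the starting point of
\cite{PR} as well. Digital lines and their enumeration are classical in
image processing \cite{LKB}, and replacing a family of sets by its traces
on a finite set is the device of Vapnik and Chervonenkis \cite{VC}. Our
moment computation combines the textbook proof of Khintchine's inequality
with the usual calculation of moments of a cascade, for which compare
\cite{KP}. Everything we need from these circles of ideas is proved below.

\section{Notation and results}

Fix an integer $k\geq 2$ and $p\in(0,1)$. The \emph{squares of level}
$n\geq 0$ are
\[
Q^n_{i,j}=[ik^{-n},(i+1)k^{-n})\times[jk^{-n},(j+1)k^{-n}),
\qquad 0\leq i,j<k^n .
\]
Those with the same $i$ form a \emph{column}. The squares containing $Q$,
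including $Q$ itself, are its \emph{ancestors}, and $Q'$ denotes the
ancestor one level above $Q$. To the squares of positive level we attach
independent random variables $\xi_Q$, equal to $1/p$ with probability $p$
and to $0$ otherwise. Put $W_Q=1$ for the square of level $0$, and
\[
W_Q=\xi_Q W_{Q'}
\]
for all the others. Let $E_n$ be the union of the closures of the squares
of level $n$ with $W_Q\neq0$. The \emph{percolation fractal} is
$E=\bigcap_n E_n$. The measure
\[
\mu_n=p^{-n}\,\Leb|_{E_n}
\]
has density $W_Q$ on each square $Q$ of level $n$.

Almost surely, the measures $\mu_n$ converge weakly to a finite measure
$\tilde\mu$ on $E$. Almost surely on the event $E\neq\emptyset$, its total
mass $Z$ is positive and $\dim_H E=s:=\log(k^2p)/\log k$; see
\cite{AN,MW}. The \emph{natural measure} is $\mu=\tilde\mu/Z$. We assume
throughout that $kp>1$, that is, $s>1$, and we set
\[
\alpha_0=\frac{s-1}{2}\in\Bigl(0,\frac12\Bigr),
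\qquad\text{so that}\qquad k^{\alpha_0}=(kp)^{1/2}.
\]

For $\theta\in[0,\pi)$ let $\pi_\theta(u,v)=u\cos\theta+v\sin\theta$, and
let $\mu^\theta=\pi_\theta^*\mu$ be the image of $\mu$. For $x<y$ put
$\rho(x,y)=\rho(y,x)=k^{-\ell}$, where $\ell\geq0$ is the least integer
such that the interval $(x,y)$ contains an integer multiple of
$k^{-\ell}$; also put $\rho(x,x)=0$.

\begin{thm}\label{thm:main}
Assume $kp>1$. Almost surely on the event $E\neq\emptyset$, all the
measures $\mu^\theta$, $\theta\in[0,\pi)$, are absolutely continuous.
Moreover, they have densities $f^\theta$ such that for every
$\alpha\in(0,\alpha_0)$ the following statements hold with a finite random
constant $C$ independent of $\theta$.
\begin{itemize}
\item[i)] For all $\theta$ and $x$ we have $|f^\theta(x)|\leq C$.
\item[ii)] If $\theta\in\{0,\pi/2\}$ and $x,y$ are not $k$-adic points,
then
\[
|f^\theta(x)-f^\theta(y)|\leq C\rho(x,y)^\alpha .
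\]
\item[iii)] If $\theta\notin\{0,\pi/2\}$, then for all $x,y\in\R$
\[
|f^\theta(x)-f^\theta(y)|\leq
C\,\frac{|x-y|^\alpha}{|\sin2\theta|^{\alpha}} .
\]
\end{itemize}
\end{thm}

\begin{rem}
This contains the main theorem of \cite{PR}, where the exponent is left
unspecified. The threshold $\alpha_0$ in iii) cannot be raised, as we
check at the end of the paper. An analogous optimal exponent for
self-convolutions is obtained in \cite{SS3} by a bootstrap argument.
\end{rem}

The law of $\mu$ is invariant under the symmetries of the unit square, so
it is enough to consider $\theta\in[\pi/4,\pi/2]$. (The case $\theta=0$
reduces to $\theta=\pi/2$ by exchanging the coordinates.) For such
$\theta$ we write
\[
t=\cot\theta\in[0,1],\qquad \Pi_t(u,v)=tu+v,\qquad
\pi_\theta=\sin\theta\cdot\Pi_t .
\]
Section \ref{sec:mom} contains the probabilistic estimate and the proof of
absolute continuity and of i). Statement ii) is deduced in Section
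\ref{sec:hor} and statement iii) in Section \ref{sec:gen}.

\section{Moment estimates for the projected measure}\label{sec:mom}

Put $D_Q=1$ for the square of level $0$, and
\[
D_Q=W_Q-W_{Q'}=(\xi_Q-1)W_{Q'}
\]
for the others. Let $g_n$ be equal to $D_Q$ on each square $Q$ of level
$n$, and to $0$ outside $[0,1)^2$. Then $\mu_n$ has density
$g_0+\dots+g_n$. By Fubini's theorem, $\Pi_t^*\mu_n$ has density
$d_0^t+\dots+d_n^t$, where
\[
d_n^t(x)=\int_0^1 g_n(u,x-tu)\,du .
\]

A \emph{digital line} of level $n$ is a family of squares of the form
\[
L_n(t,b)=\{Q^n_{i,j}:\ j\leq b-ti<j+1\},\qquad t,b\in\R .
\]
It has at most one square in each column. We define
\[
X_n(t,b)=k^{-n}\sum_{Q\in L_n(t,b)}D_Q,
\qquad M_n=\sup_{t,b}|X_n(t,b)| .
\]

\begin{lem}\label{lem:avg}
For all $n\geq0$, $t\in[0,1]$ and $x\in\R$,
\begin{equation}\label{eqn:avg}
d_n^t(x)=\int_0^1X_n(t,k^nx-tw)\,dw .
\end{equation}
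In particular, $|d_n^t(x)|\leq M_n$.
\end{lem}

\begin{proof}
In the definition of $d_n^t(x)$ substitute $u=(i+w)k^{-n}$, with an
integer $0\leq i<k^n$ and $w\in[0,1)$. The point $(u,x-tu)$ belongs to
$Q^n_{i,j}$ exactly when $j\leq (k^nx-tw)-ti<j+1$. Summing over $i$ gives
\eqref{eqn:avg}.
\end{proof}

To estimate $M_n$, we first count the digital lines and then consider one
of them at a time.

\begin{lem}\label{lem:count}
There are at most $4k^{4n}$ digital lines of level $n\geq1$.
\end{lem}

\begin{proof}
In the $(t,b)$-plane draw the lines $b-ti=j$, for integers $0\leq i<k^n$
and $0\leq j\leq k^n$. Their number is $h=k^n(k^n+1)\leq2k^{2n}$, and they
cut the plane into at most $1+h(h+1)/2\leq h^2$ open regions. On each
region $L_n(t,b)$ is constant. Any other point $(t,b)$ can be moved into
one of the regions by increasing $b$ slightly, and this does not change
$L_n(t,b)$.
\end{proof}

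\begin{lem}\label{lem:mom}
Let $L$ be a deterministic family of squares of level $n\geq1$, with at
most one square in each column. For every even integer $q\geq2$,
\[
\EE\Bigl[\Bigl(k^{-n}\sum_{Q\in L}D_Q\Bigr)^q\Bigr]\leq
\Bigl(\frac{q(n+1)}{p}\Bigr)^q(kp)^{-nq/2}.
\]
\end{lem}

\begin{proof}
The left hand side equals
\begin{equation}\label{eqn:expand}
k^{-nq}\sum_{(Q_1,\dots,Q_q)\in L^q}\EE[D_{Q_1}\cdots D_{Q_q}] .
\end{equation}
If some square $Q$ occurs exactly once in a tuple, then the factor
$\xi_Q-1$ has mean zero and is independent of all the other factors, so
the term vanishes. We discard these tuples.

We sort the remaining tuples by their \emph{type}
$m=(m_1,\dots,m_q)\in\{0,\dots,n\}^q$. Here $m_1=0$, and for $r\geq2$ the
number $m_r$ is the largest level at which $Q_r$ shares an ancestor with
one of $Q_1,\dots,Q_{r-1}$. A remaining tuple has at most $q/2$ distinct
entries, so at least $q/2$ of its entries repeat an earlier one and have
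$m_r=n$. Hence
\begin{equation}\label{eqn:half}
|m|:=m_1+\dots+m_q\geq nq/2 .
\end{equation}

Fix a type $m$. Since $\EE[\xi_R^a]=p^{-(a-1)}$ for $a\geq1$, the
expectation of a product of variables $\xi_R$ has one factor $1/p$ for
each occurrence of a variable after its first. The product $W_{Q_r'}$
contains at most $m_r$ variables that already occur in
$W_{Q_1'},\dots,W_{Q_{r-1}'}$. As $|\xi_Q-1|\leq1/p$, every tuple of type
$m$ satisfies
\[
\bigl|\EE[D_{Q_1}\cdots D_{Q_q}]\bigr|\leq
p^{-q}\,\EE[W_{Q_1'}\cdots W_{Q_q'}]\leq p^{-q}p^{-|m|}.
\]

Next we count these tuples. There are at most $k^n$ choices for $Q_1$. For
$r\geq2$, the square $Q_r$ lies in the ancestor of level $m_r$ of one of
the earlier squares. Such an ancestor meets $k^{n-m_r}$ columns of level
$n$, so there are at most $qk^{n-m_r}$ choices for $Q_r$. Thus there are
at most $q^qk^{nq-|m|}$ tuples of type $m$.

Together they contribute at most $(q/p)^q(kp)^{-|m|}$ to
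\eqref{eqn:expand}. By \eqref{eqn:half} and $kp>1$, this is at most
$(q/p)^q(kp)^{-nq/2}$. Finally, there are at most $(n+1)^q$ types.
\end{proof}

The two lemmas give the only probabilistic estimate that the proof uses.

\begin{prop}\label{prop:sum}
Almost surely, for all $\alpha\in(0,\alpha_0)$,
\[
S_\alpha:=\sum_{n\geq0}k^{\alpha n}M_n<\infty .
\]
\end{prop}

\begin{proof}
We have $M_0=1$. For $n\geq1$, bound $M_n^q$ by the sum of $X_n^q$ over
the distinct digital lines, and apply Lemmas \ref{lem:count} and
\ref{lem:mom} with $q=2n$:
\[
\EE M_n\leq(\EE M_n^q)^{1/q}
\leq(4k^{4n})^{1/q}\,\frac{q(n+1)}{p}\,(kp)^{-n/2}
\leq\frac{4k^2}{p}\,n(n+1)\,k^{-\alpha_0n}.
\]
Hence $\EE S_\alpha<\infty$ for each $\alpha<\alpha_0$. Since $S_\alpha$
increases with $\alpha$, it suffices to consider rational $\alpha$.
\end{proof}

For the rest of the proof we fix a realization for which Proposition
\ref{prop:sum} holds, $\mu_n\to\tilde\mu$ weakly, and $Z>0$. We also fix
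$\alpha\in(0,\alpha_0)$. The argument is now deterministic.

\begin{cor}\label{cor:ac}
For every $t\in[0,1]$ the series $F^t=\sum_{n\geq0}d_n^t$ converges
uniformly on $\R$. Its sum satisfies $|F^t|\leq S_\alpha$ and is a density
of $\Pi_t^*\tilde\mu$.
\end{cor}

\begin{proof}
The uniform convergence and the bound follow from $|d_n^t|\leq M_n$. For a
continuous compactly supported function $\varphi$ we get
\[
\int\varphi\circ\Pi_t\,d\tilde\mu
=\lim_{n\to\infty}\int\varphi\cdot(d_0^t+\dots+d_n^t)\,dx
=\int\varphi F^t\,dx. \qedhere
\]
\end{proof}

Consequently, for every $\theta\in[\pi/4,\pi/2]$ the measure $\mu^\theta$
has the density
\begin{equation}\label{eqn:dens}
f^\theta(x)=\frac1{Z\sin\theta}\,
F^{\cot\theta}\Bigl(\frac{x}{\sin\theta}\Bigr).
\end{equation}
It is bounded by $\sqrt2\,S_\alpha/Z$, which proves statement i).

\section{Horizontal and vertical projections}\label{sec:hor}

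Let $\theta=\pi/2$, so that $t=0$ and $f^\theta=F^0/Z$. By
\eqref{eqn:avg}, the value $d_n^0(x)=X_n(0,k^nx)$ depends on $x$ only
through $\lfloor k^nx\rfloor$. Suppose that $x,y$ are not $k$-adic and
$\rho(x,y)=k^{-\ell}$. Then $d_n^0(x)=d_n^0(y)$ for all $n<\ell$, whence
\[
|F^0(x)-F^0(y)|\leq2\sum_{n\geq\ell}M_n\leq2S_\alpha k^{-\alpha\ell}
=2S_\alpha\,\rho(x,y)^\alpha .
\]
This proves statement ii).

\begin{rem}
As pointed out in \cite{PR}, the $k$-adic points have to be excluded; see
also \cite{CLS}. Indeed, let $x=jk^{-n}\in(0,1)$. The function $F^0$ is
right continuous, being a uniform limit of right continuous functions.
Since $\sum_m\EE M_m<\infty$, we have $\EE F^0(x)=1$. The variable
$F^0(x)$ depends only on the $\xi_Q$ for which the half-open square $Q$
meets the line $v=x$. It is therefore independent of the event that
$\xi_{Q^n_{i,j-1}}=0$ for all $i$. This event has positive probability,
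and on it $F^0$ vanishes on $(x-k^{-n},x)$. So with positive probability
the density has a jump at $x$.
\end{rem}

\section{General case}\label{sec:gen}

Let $\theta\in[\pi/4,\pi/2)$, so that $0<t\leq1$. Formula \eqref{eqn:avg}
now presents $d_n^t$ as a moving average:
\[
d_n^t(x)=\frac1t\int_{k^nx-t}^{k^nx}X_n(t,b)\,db .
\]
The symmetric difference of the intervals of integration for $x$ and for
$y$ has length $2\min(t,k^n|x-y|)$. Therefore
\[
|d_n^t(x)-d_n^t(y)|\leq2M_n\min\Bigl(1,\frac{k^n|x-y|}{t}\Bigr)
\leq2M_nk^{\alpha n}\Bigl(\frac{|x-y|}{t}\Bigr)^\alpha .
\]
Summing over $n$, we obtain
$|F^t(x)-F^t(y)|\leq2S_\alpha(|x-y|/t)^\alpha$. By \eqref{eqn:dens},
\[
|f^\theta(x)-f^\theta(y)|\leq
\frac{2\sqrt2\,S_\alpha}{Z}\Bigl(\frac{|x-y|}{\cos\theta}\Bigr)^\alpha
\leq\frac{4S_\alpha}{Z}\Bigl(\frac{|x-y|}{\sin2\theta}\Bigr)^\alpha ,
\]
where we used $\sin2\theta\leq2\cos\theta$ and $\alpha<1/2$. This is
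statement iii), and Theorem \ref{thm:main} is proved. \qed

\begin{rem}
Kaufman's Fourier argument for Marstrand's theorem shows that, almost
surely on $E\neq\emptyset$, statement iii) fails for every
$\alpha>\alpha_0$. Suppose that it holds for such an $\alpha$. By i) we may
decrease $\alpha$, so assume $\alpha<1/2$ and take
$\beta\in(\alpha_0,\alpha)$. All the $f^\theta$ are supported in $[-2,2]$,
so Plancherel's theorem, i) and iii) give
\[
\int_\R|\widehat{f^\theta}(r)|^2|r|^{2\beta}\,dr
=c_\beta\iint\frac{|f^\theta(x)-f^\theta(y)|^2}{|x-y|^{1+2\beta}}\,dx\,dy
\leq\frac{C'}{|\sin2\theta|^{2\alpha}} .
\]
The right hand side is integrable in $\theta$, and
$\widehat{f^\theta}(r)=\widehat\mu(r\cos\theta,r\sin\theta)$. Hence
$\int_{\R^2}|\widehat\mu(\zeta)|^2|\zeta|^{2\beta-1}\,d\zeta<\infty$. This
integral is a constant multiple of the energy
$\iint|z-z'|^{-1-2\beta}\,d\mu(z)\,d\mu(z')$, whose finiteness implies
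$\dim_HE\geq1+2\beta>s$; see \cite[Chapters 8 and 12]{Ma}. This is a
contradiction.
\end{rem}

\end{document}
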